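\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbL}{{\mathbb L}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[Hyperplane configuration schemes]{Perfect complexes and spherical
objects on hyperplane configuration schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lunts's localization theorem: perfect complexes on
a union of hyperplanes in general position embed fully faithfully in the
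derived category of the associated configuration scheme. We also give a
short proof of his theorem that, in the Calabi--Yau case, the structure
sheaf of the configuration scheme is spherical.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_0\subset\bbP^{n+1}$ be a union of $d$ hyperplanes in general
position. Their nonempty intersections $\bbP_\alpha$, $\alpha\in S$, form a
diagram of smooth varieties and closed embeddings. This diagram is the
{\it hyperplane configuration scheme} $X/S$ of Lunts ([L1]). Restricting a
sheaf on $X_0$ to every $\bbP_\alpha$ defines the localization functor
$$\cL:coh(X_0)\to coh(X/S).$$
Two theorems of [L1] justify viewing $X/S$ as a resolution of $X_0$. The
localization theorem ([L1], Theorem 4.5) says that $\cL$ is fully faithful
on perfect complexes. The second ([L1], Theorem 4.27) says that for $d=n+2$
the line bundles $\cO_{X/S}(t)$ are spherical. We prove both in full
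(Theorems \ref{loc} and \ref{sph}), assuming no result about configuration
schemes.

The original proof of the localization theorem compares the cohomology of
line bundles on $X_0$ and on $X/S$ by means of two \v{C}ech resolutions, and
then reaches vector bundles by a direct summand argument. The shortest
earlier route that we know goes through the later theory of poset schemes.
There one constructs a derived direct image $\bbR\pi_*$ and reduces full
faithfulness to the equality $\bbR\pi_*\cO_{X/S}=\cO_{X_0}$ ([L2],
Proposition 7.2), which must then be verified by a \v{C}ech or flasqueness
argument. Our proof has neither the reduction nor the verification. We
observe that $\cO_{X_0}$ and $\cO_{X/S}$ are iterated extensions of
{\it the same} line bundles, one on each $\bbP_\alpha$. For a single such
piece the required bijection is an adjunction, and the five lemma finishes
the proof. No cohomology group is computed, and only coherent sheaves occur.

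The proof of the second theorem in [L1] uses the first. It resolves an
arbitrary object by negative twists, and then carries the duality pairing
through three lemmas to Serre duality on $\bbP_\alpha$. We test the pairing
on the exceptional collection of [L1] instead. There the spaces to be paired
are zero or one-dimensional, as one sees by looking at monomials. Neither
Serre duality nor the localization theorem is needed.

Several ingredients are borrowed. The functors of Section 2, the exceptional
collection and the resolution \eqref{cech} come from [L1]; we prove what we
use about them. Our filtration of $\cO_{X_0}$ is a geometric form of the
squarefree filtration of a Stanley--Reisner ring ([Ya]). The view of such a
ring as the sections of a flasque sheaf on a poset goes back to [Yu] (see
also [BBR]). Splitting a \v{C}ech complex by monomials is the classical way
to compute the cohomology of projective space. Finally, Gerpe Vilas and
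Shuklin ([GS]), building on [KL], construct a weakly crepant categorical
resolution of a simple normal crossing variety by an induction that removes
one component at a time, much as we remove one stratum at a time. Their
category is glued from the components alone and differs from
$D^b(coh(X/S))$.

\section{The category $coh(X/S)$}

\subsection{Hyperplane configuration schemes}
We work over $\bbC$. Let $l_1,\dots,l_d$ be linear forms on $\bbP^{n+1}$,
any $n+2$ or fewer of which are linearly independent, and let
$X_0=\{l_1\cdots l_d=0\}$. Let $S$ be the set of nonempty subsets of
$\Omega=\{1,\dots,d\}$ with at most $n+1$ elements. For $\alpha\in S$ the
{\it stratum}
$$\bbP_\alpha=\{l_i=0\ \text{ for all } i\in\alpha\}$$
is a projective space of dimension $d(\alpha)=n+1-|\alpha|$. We have
$\bbP_\beta\subset\bbP_\alpha$ if and only if $\alpha\subset\beta$. Write
$t_\alpha:\bbP_\alpha\to X_0$ for the embedding. Sheaves on closed
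subschemes of $X_0$ will also be regarded as sheaves on $X_0$.

\begin{defn}
A {\it coherent sheaf on $X/S$} is a family
$F=(F_\alpha\in coh(\bbP_\alpha))_{\alpha\in S}$ with $\cO_{X_0}$-linear maps
$F_\alpha\to F_\beta$ for $\alpha\subset\beta$, which form a commutative
diagram.
\end{defn}

These form an abelian category $coh(X/S)$, in which exactness is checked
componentwise. The category $qcoh(X/S)$ is defined in the same way. The
structure sheaf is $\cO_{X/S}=(\cO_{\bbP_\alpha})_\alpha$. A sheaf on $X/S$
can be tensored, componentwise, with a sheaf $G$ on $X_0$. This defines the
twists $F(k)$ and the {\it localization functor}
$$\cL G=G\otimes\cO_{X/S}=(t_\alpha^*G)_\alpha .$$

\subsection{Operations and their derived functors}
Put $j_\alpha^*F=F_\alpha$. For a sheaf $N$ on $\bbP_\alpha$ put
$$
(j_{\alpha*}N)_\beta=\begin{cases}N,&\beta\subset\alpha,\\
0,&\text{otherwise,}\end{cases}
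\qquad
(j_{\alpha+}N)_\beta=\begin{cases}N|_{\bbP_\beta},&\beta\supset\alpha,\\
0,&\text{otherwise,}\end{cases}
$$
with identities, respectively restrictions, between the nonzero components.
A map $F_\alpha\to N$ extends uniquely to $F\to j_{\alpha*}N$, by composing
with the structure maps of $F$. Likewise a map $N\to F_\alpha$ extends
uniquely to $j_{\alpha+}N\to F$. So $j_{\alpha*}$ is right adjoint and
$j_{\alpha+}$ is left adjoint to $j_\alpha^*$.

The functors $j_\alpha^*$, $j_{\alpha*}$, $t_{\alpha*}$ are exact. The
functors $t_\alpha^*$, $j_{\alpha+}$, $\cL$ have left derived functors on the
categories $D^-(coh)$, computed on resolutions by vector bundles, and
$j_\alpha^*\bbL\cL=\bbL t_\alpha^*$. As usual, the adjunctions pass to these
categories, so that
\begin{equation}\label{adj}
(j_\alpha^*,\,j_{\alpha*}),\qquad (\bbL t_\alpha^*,\,t_{\alpha*}),\qquad
(\bbL j_{\alpha+},\,j_\alpha^*)
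\end{equation}
are adjoint pairs, with counits induced by the underived ones. (The first
pair consists of exact functors. For either of the other two, say
$(\bbL\Phi,\Psi)$, both $\Hom(\bbL\Phi P,F)$ and $\Hom(P,\Psi F)$ are the
direct limit of the groups of homotopy classes $[\Phi P',F']=[P',\Psi F']$,
taken over vector bundle resolutions $P'\to P$ and quasi-isomorphisms
$F\to F'$.)

\section{The localization theorem}

Let $\operatorname{Perf}(X_0)\subset D^b(coh(X_0))$ be the full subcategory
of bounded complexes of vector bundles. On it we have $\bbL\cL=\cL$.

\begin{thm}\label{loc}
For all $P\in D^-(coh(X_0))$ and $Q\in\operatorname{Perf}(X_0)$ the map
$$\bbL\cL:\Hom(P,Q)\to\Hom(\bbL\cL P,\cL Q)$$
is bijective. In particular $\cL:\operatorname{Perf}(X_0)\to D^b(coh(X/S))$
is fully faithful.
\end{thm}

One lemma is required. All unions of strata are given their reduced
structure. If $Y$ is such a union, then so is each $Y\cap\bbP_\beta$, and we
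put
$$\cO_{Y/S}=(\cO_{Y\cap\bbP_\beta})_\beta\in coh(X/S).$$
Let $N_\alpha\subset\cO_{\bbP_\alpha}$ be the ideal of the union of the
strata properly contained in $\bbP_\alpha$. It is generated by the form
$m_\alpha=\prod_{i\notin\alpha}l_i$, because the factors cut out distinct
hyperplanes in $\bbP_\alpha$ (or do not vanish, if $\bbP_\alpha$ is a
point).

\begin{lemma}\label{cell}
Let $Y$ be a union of strata, $\bbP_\alpha$ an irreducible component of $Y$,
and $Y'$ the union of all the other strata contained in $Y$. There are exact
sequences
$$0\to N_\alpha\to\cO_Y\to\cO_{Y'}\to0,$$
$$0\to j_{\alpha*}N_\alpha\to\cO_{Y/S}\to\cO_{Y'/S}\to0,$$
in which the kernels are identified by restricting functions to
$\bbP_\alpha$.
\end{lemma}

\begin{proof}
A local function on $Y$ that vanishes on $Y'$ is determined by its
restriction to $\bbP_\alpha$, and this restriction lies in $N_\alpha$.
Conversely, a stratum $\bbP_\gamma\subset Y'$ does not contain $\bbP_\alpha$,
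so $\gamma\not\subset\alpha$ and $m_\alpha$ vanishes on $\bbP_\gamma$. Thus
the multiples of $m_\alpha$ vanish on $Y'$, and their restrictions give all
of $N_\alpha$. This is the first sequence.

Consider the $\beta$-component of the second. If
$\bbP_\alpha\subset\bbP_\beta$, it is the first sequence for
$Y\cap\bbP_\beta$ in place of $Y$. Otherwise $Y\cap\bbP_\beta$ and
$Y'\cap\bbP_\beta$ contain the same strata, hence are equal, and
$(j_{\alpha*}N_\alpha)_\beta=0$. The structure maps are restrictions, so they
respect these identifications.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
Let $G$ and $F$ be bounded complexes on $X_0$ and $X/S$. A map of complexes
$u:\cL G\to F$, that is, a compatible family of maps $G\to F_\beta$, gives a
morphism $\bbL\cL G\to\cL G\to F$ and hence a map
$$u_*:\Hom(P,G)\xrightarrow{\ \bbL\cL\ }\Hom(\bbL\cL P,\bbL\cL G)
\longrightarrow\Hom(\bbL\cL P,F).$$
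Call $u$ {\it universal} if $u_*$ is bijective for all $P$. We claim that for
every union of strata $Y$ the map
$$u_Y:\cL(Q\otimes\cO_Y)\to Q\otimes\cO_{Y/S}$$
given by restriction of functions is universal. For $Y=X_0$ this map is the
identity of $\cL Q$, and the claim is the theorem.

We use induction on the number of strata in $Y$, the case $Y=\emptyset$ being
trivial. The sequences of Lemma \ref{cell} stay exact when tensored with $Q$.
With $N=Q\otimes N_\alpha$ they give a commutative diagram of complexes
$$
\begin{CD}
\cL N @>>> \cL(Q\otimes\cO_Y) @>>> \cL(Q\otimes\cO_{Y'})\\
@VvVV @Vu_YVV @Vu_{Y'}VV\\
j_{\alpha*}N @>>> Q\otimes\cO_{Y/S} @>>> Q\otimes\cO_{Y'/S},
\end{CD}
$$
where the $\alpha$-component of $v$ is the identity of $N$. Since $\cL$
commutes with mapping cones, $v_*$, $u_{Y*}$ and $u_{Y'*}$ form a morphism
between the long exact sequences of $\Hom(P,-)$ and $\Hom(\bbL\cL P,-)$.

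The map $u_{Y'}$ is universal by induction. So is $v$, because in
$$\Hom_{X_0}(P,t_{\alpha*}N)\xrightarrow{\ v_*\ }
\Hom_{X/S}(\bbL\cL P,j_{\alpha*}N)\xrightarrow{\ j_\alpha^*\ }
\Hom_{\bbP_\alpha}(\bbL t_\alpha^*P,N)$$
both the second arrow and the composition are adjunction bijections from
\eqref{adj}. By the five lemma $u_Y$ is universal.
\end{proof}

\section{Spherical objects on Calabi--Yau configuration schemes}

\subsection{Generators of the derived category}
From now on write $\cO=\cO_{X/S}$. For $\alpha\in S$ put
$E_\alpha=j_{\alpha+}\cO_{\bbP_\alpha}$. This is the subsheaf of $\cO$ made of
the components with $\beta\supset\alpha$. By \eqref{adj}, for any
$F\in D^b(coh(X/S))$,
\begin{equation}\label{ext}
\Ext^p(E_\alpha(k),F)=H^p(\bbP_\alpha,F_\alpha(-k)).
\end{equation}
The objects in the next lemma are the exceptional collection of [L1],
Theorem 4.16.

\begin{lemma}\label{gen}
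The objects $E_\alpha(k)$ with $\alpha\in S$ and $0\le k\le d(\alpha)$
generate $D^b(coh(X/S))$ as a triangulated category.
\end{lemma}

\begin{proof}
By Beilinson's theorem ([Be]) the sheaves $\cO_{\bbP_\alpha}(k)$,
$0\le k\le d(\alpha)$, generate the triangulated category
$D^b(coh(\bbP_\alpha))$. So $\bbL j_{\alpha+}$ maps that category into the one
generated by our objects. List $S$ in order of nondecreasing cardinality.
Given $F\ne0$, let $\alpha$ be the first index with $F_\alpha$ not acyclic.
The cone of $\bbL j_{\alpha+}F_\alpha\to F$ is acyclic at $\alpha$ and at all
earlier indices. Repeating this step, we reach zero.
\end{proof}

\subsection{Spherical objects}
The category $qcoh(X/S)$ has exact filtered colimits, computed componentwise,
and the noetherian generators $E_\alpha(k)$, $k\in\bbZ$. So it is a locally
noetherian Grothendieck category, and its noetherian objects are the coherent
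sheaves. Such a category has products and enough injectives, direct sums of
injectives are injective, and every object is the union of its noetherian
subobjects ([Ga]). Thus the standing hypotheses (C1)--(C4) of [ST],
Section 2, hold. In particular, $\Ext$ groups of coherent objects are the
same in $coh(X/S)$ and in $qcoh(X/S)$.

\begin{defn}
([ST]) Let $n>0$. An object $E\in D^b(coh(X/S))$ is {\it $n$-spherical} if
the following hold for all $F\in D^b(coh(X/S))$ and $p\in\bbZ$.

(K1) $E$ has a finite injective resolution in $qcoh(X/S)$.

(K2) $\Ext^\bullet(E,F)$ and $\Ext^\bullet(F,E)$ have finite total dimension.

(K3) $\Ext^\bullet(E,E)\simeq\bbC\oplus\bbC[-n]$.

(K4) Composition $\Ext^p(E,F)\times\Ext^{n-p}(F,E)\to\Ext^n(E,E)$ is a perfect
pairing.
\end{defn}

\subsection{The Calabi--Yau case}

\begin{thm}\label{sph}
Let $d=n+2$ and $n>0$. Then $\cO_{X/S}(t)$ is $n$-spherical for every
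$t\in\bbZ$.
\end{thm}

\begin{proof}
Twisting is an auto-equivalence, so it is enough to treat $\cO$. By Lemma
\ref{cell}, $\cO$ is an iterated extension of the sheaves
$j_{\alpha*}N_\alpha$. Each $N_\alpha$ has a finite injective resolution on the
smooth variety $\bbP_\alpha$, and $j_{\alpha*}$ is exact and preserves
injectives, its left adjoint being exact. This gives (K1). Condition (K2)
holds for every object, by Lemma \ref{gen} and \eqref{ext}.

\medskip
\noindent{\it Step 1.} The inclusions among the $E_\beta$, taken with the
simplicial signs, form a complex
\begin{equation}\label{cech}
0\to\bigoplus_{|\beta|=n+1}E_\beta\to\dots\to\bigoplus_{|\beta|=1}E_\beta
\to\cO\to0 .
\end{equation}
It is exact: its $\gamma$-component is $\cO_{\bbP_\gamma}$ tensored with the
augmented chain complex of the simplex with vertex set $\gamma$. Put
$E_\emptyset=\cO$, and let $\alpha\in S\cup\{\emptyset\}$ and $k\ge0$. By
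\eqref{ext}, $\Ext^{>0}(E_\beta,E_\alpha(k))=0$ for $\beta\in S$. Hence
$\Ext^\bullet(\cO,E_\alpha(k))$ is the cohomology of the complex
$$C_\alpha(k)=\bigoplus_{\beta\in S,\ \beta\supset\alpha}
H^0(\bbP_\beta,\cO_{\bbP_\beta}(k)),$$
with the $\beta$-term in degree $|\beta|-1$.

Since $d=n+2$, the forms $l_i$ are coordinates on $\bbP^{n+1}$, and $S$
consists of all subsets of $\Omega$ except $\emptyset$ and $\Omega$. The
$\beta$-term has a basis of the monomials of degree $k$ in the $l_i$,
$i\notin\beta$. So $C_\alpha(k)$ is a direct sum of subcomplexes, one for each
monomial $m$ of degree $k$.

To describe them, let $K(\alpha,\gamma)$ be the complex with a basis vector
$e_\beta$ of degree $|\beta|-1$ for every set $\beta$ with
$\alpha\subset\beta\subset\gamma$, and with the simplicial coboundary
$e_\beta\mapsto\sum_{i\in\gamma\setminus\beta}\pm e_{\beta\cup\{i\}}$. It is
zero if $\alpha\not\subset\gamma$. Otherwise it is, up to a shift, the tensor
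product of $|\gamma\setminus\alpha|$ copies of $\bbC\xrightarrow{1}\bbC$. Thus
{\it $K(\alpha,\gamma)$ is acyclic whenever $\gamma\neq\alpha$.} The summand of
$C_\alpha(k)$ belonging to $m$ is $K(\alpha,\gamma)$ for
$\gamma=\{i: l_i\nmid m\}$, with $e_\emptyset$ and $e_\Omega$ deleted if they
occur.

\medskip
\noindent{\it Step 2.} Let $k=0$. The only monomial is $1$, and
$\gamma=\Omega$. For $\alpha\in S$, the complex $C_\alpha(0)$ is the acyclic
complex $K(\alpha,\Omega)$ with its last term $\bbC e_\Omega$ deleted. So its
only cohomology is in degree $n$, and the deleted differential is an
isomorphism
$$\Ext^n(\cO,E_\alpha)\xrightarrow{\ \sim\ }\bbC e_\Omega .$$
For $\alpha=\emptyset$ the same is true, except that the first term
$\bbC e_\emptyset$ is deleted too, which adds a copy of $\bbC$ in degree $0$.
This proves (K3).

For $\alpha\in S$ the inclusion $\iota:E_\alpha\to\cO$ induces the inclusion
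$C_\alpha(0)\subset C_\emptyset(0)$, which commutes with the maps to
$\bbC e_\Omega$. Hence composition with $\iota$ is an isomorphism
$\Ext^n(\cO,E_\alpha)\to\Ext^n(\cO,\cO)$. On the other hand
$\Ext^\bullet(E_\alpha,\cO)=\bbC\iota$ by \eqref{ext}. So (K4) holds for
$F=E_\alpha$.

\medskip
\noindent{\it Step 3.} Let $\alpha\in S$ and $1\le k\le d(\alpha)$. For each
monomial of degree $k$ we have $\gamma\ne\Omega$ and
$|\gamma|\ge n+2-k>|\alpha|$. So nothing is deleted from $K(\alpha,\gamma)$,
and it is acyclic. Thus $\Ext^\bullet(\cO,E_\alpha(k))=0$. Also
$$\Ext^\bullet(E_\alpha(k),\cO)=H^\bullet(\bbP_\alpha,\cO_{\bbP_\alpha}(-k))=0 .$$
So (K4) holds for $F=E_\alpha(k)$.

\medskip
\noindent{\it Step 4.} Identify $\Ext^n(\cO,\cO)$ with $\bbC$. Composition
defines a morphism
$$\Hom(F,\cO[n])\to\Hom(\cO,F)^*$$
of cohomological functors of $F$, and (K4) says that it is bijective on all
shifts of $F$. By the five lemma the objects with this property form a
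triangulated subcategory. By Steps 2 and 3 it contains the generators of
Lemma \ref{gen}, so it is all of $D^b(coh(X/S))$.
\end{proof}

Seidel and Thomas prove that, under (C1)--(C4), the twist functor
$$T_E(F)=Cone(\bbR\Hom(E,F)\otimes E\to F)$$
of an $n$-spherical object $E$ is an equivalence ([ST], Section 2). We
therefore recover the last result of [L1].

\begin{cor}
For $d=n+2$, $n>0$ and $t\in\bbZ$, the functor $T_{\cO_{X/S}(t)}$ is an
auto-equivalence of $D^b(coh(X/S))$.
\end{cor}

\end{document}
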